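\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\It}{\tilde I}
\newcommand{\Wt}{\tilde W}
\newcommand{\Lt}{\tilde\Lambda}
\newcommand{\Ht}{\tilde H}
\newcommand{\Zb}{\bar Z}
\newcommand{\XX}{\mathbf X}
\newcommand{\Hf}{\mathfrak H}
\newcommand{\Sat}{\mathcal S}
\newcommand{\HH}{\mathcal H}
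\newcommand{\Nn}{\mathcal N}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Aa}{\mathscr A}
\newcommand{\FF}{\mathscr F}
\newcommand{\BB}{\mathscr B}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\gen}{\trianglelefteq}

\title[Satake isomorphism for arbitrary parahoric subgroups]{The Satake isomorphism and its inverse in characteristic $p$ for arbitrary parahoric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 22E50}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a local field of residue characteristic $p$, with minimal parabolic subgroup $ZU$. Let $\rho$ and $\rho'$ be irreducible mod $p$ representations of two compact open subgroups $K$ and $K'$, each containing an Iwahori subgroup. Taking $U$-coinvariants defines a matrix-valued Satake transform on $\Hom_G(\ind_K^G\rho,\ind_{K'}^G\rho')$. We prove that it is injective and that its image is cut out by explicit linear conditions, one set for each simple root. When $K$ and $K'$ are parahoric, we give a closed formula for the inverse. The image and the inverse were known when $K=K'$ is a special parahoric subgroup.

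The proof inverts the action of the pro-$p$ Iwahori--Hecke algebra on the periodic module, and then descends to weights by an argument of Cabanes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Framework}
Let $\mathfrak F$ be a nonarchimedean local field of residue characteristic $p$. Let $G$ be the group of $\mathfrak F$-points of a connected reductive $\mathfrak F$-group, which need not be split. Representations are smooth, over an algebraically closed field $k$ of characteristic $p$.

Fix a maximal split torus $T$, with centralizer $Z$ and normalizer $\Nn$, and a minimal parabolic subgroup $B=ZU$, with opposite $ZU^-$. Let $\Pi$ be the set of simple roots. For $\alpha\in\Pi$, let $P_\alpha=M_\alpha N_\alpha$ be the corresponding standard parabolic subgroup, whose Levi factor has semisimple rank one. In the apartment $\Aa$ of $T$ in the semisimple building, fix a chamber $C$. It defines an Iwahori subgroup $I$ with pro-$p$ Sylow subgroup $\It$.

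Let $K$ be a compact open subgroup containing an Iwahori subgroup. All parahoric subgroups and all maximal compact subgroups are of this kind. After conjugation we may assume $I\subseteq K$. A \emph{weight} of $K$ is an irreducible representation $(\rho,V)$, and we put $\pi_\rho=\ind_K^G\rho$. Given a second such pair $(K',\rho')$, we set $\HH(G,\rho,\rho')=\Hom_G(\pi_\rho,\pi_{\rho'})$, abbreviated to $\HH(G,\rho)$ when the two pairs coincide. The \emph{Satake transform} is the map
\begin{equation}\label{satake}
\Sat:\HH(G,\rho,\rho')\longrightarrow \Hom_Z\big((\pi_\rho)_U,(\pi_{\rho'})_U\big)
\end{equation}
given by the functor of $U$-coinvariants. It respects composition.

Suppose that $K=K'$ is a special parahoric subgroup. Then $G=BK$, and \eqref{satake} is the usual mod $p$ Satake transform. For $\rho=\rho'$, its injectivity and its image are due to Herzig \cite{Her1} in the hyperspecial case and to Henniart and Vign\'eras \cite{HV} in general. Its inverse was computed by Herzig \cite[Prop.~5.1]{Her2} and Ollivier \cite[Thm.~5.5]{Oll} for $K$ hyperspecial and $G$ split with simply connected derived subgroup. Abe, Herzig and Vign\'eras \cite[Thm.~1.1]{AHV} then found the image and the inverse for any $G$ and any two weights of a special parahoric subgroup.

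When $K$ is not special, $B$ has several orbits on $G/K$, and $\Sat(f)$ is a matrix indexed by these orbits. For the trivial weight of an arbitrary parahoric subgroup, Cass and Xu \cite{CX} compute one diagonal entry of this matrix (for any Levi subgroup), and observe that this entry is not multiplicative in general. To our knowledge, the image and the inverse of \eqref{satake} have not been determined for non-special $K$ in general, even for the trivial weight.

\subsection{Results}

\subsubsection{}
Our first result describes the image, with no hypothesis on $G$, on $K$ and $K'$ beyond the one above, or on the weights.

\begin{thmintro}\label{A}
The Satake transform \eqref{satake} is injective. For a $Z$-equivariant map $\phi:(\pi_\rho)_U\to(\pi_{\rho'})_U$, the following are equivalent.
\begin{enumerate}
\item[i.] The map $\phi$ lies in the image of $\Sat$.
\item[ii.] For every $\alpha\in\Pi$, it is induced by an $M_\alpha$-equivariant map $(\pi_\rho)_{N_\alpha}\to(\pi_{\rho'})_{N_\alpha}$.
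\item[iii.] For every $\alpha\in\Pi$, it satisfies the explicit linear conditions $(R_\alpha)$ of \S\ref{conditions} and \S\ref{proofA}.
\end{enumerate}
\end{thmintro}

Condition $(R_\alpha)$ consists of a bound on the support in the direction of $\alpha$ and a symmetry under the reflection $s_\alpha$. The theorem is proved in \S\ref{proofA} for a larger class of representations $\rho$, $\rho'$. In particular it identifies the pro-$p$ Iwahori--Hecke algebra with an explicit algebra of matrices over the Hecke algebra of $Z$.

In \S\ref{consequences} we deduce a version for Levi subgroups and a criterion for the commutativity of $\HH(G,\rho)$. We also show that the diagonal entry mentioned above is injective only for special $K$, so the matrix form of the transform cannot be avoided. Injectivity fails at the first congruence level (Remark \ref{sharp}).

\subsubsection{}
Suppose now that $K$ and $K'$ are parahoric. The space $(\pi_\rho)_U$ is a direct sum of lines $L_F$, indexed by the cosets $F\in \Nn K/K$, which we view as facets of $\Aa$. Thus $\Sat(f)$ has entries $\Sat f(F,F'):L_F\to L'_{F'}$. Call $(F,F')$ \emph{dominant} if some dominant vector leads from a point of $F$ to a point of $F'$. Every double coset in $K'\backslash G/K$ is represented by a dominant pair. The value of a Hecke operator $f$ on that double coset amounts to a map $f[F,F']:L_F\to L'_{F'}$ (Lemma \ref{dominant}).

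\begin{thmintro}\label{B}
For $f\in\HH(G,\rho,\rho')$ and every dominant pair $(F,F')$,
\[
f[F,F']=\sum_{F'\gen_{\rho'}F''}\theta_{F',F''}\circ \Sat f(F,F''),
\]
where the sum is over $F''$.
\end{thmintro}

The relation $F'\gen_{\rho'}F''$ is defined in \S\ref{formula}. It says that the top chamber at $F''$ dominates the top chamber at $F'$ in the generic Bruhat order, and no longer does so once it is reflected in any wall whose type lies in a set $J(\rho')$ attached to the weight. The map $\theta_{F',F''}:L'_{F''}\to L'_{F'}$ is either zero or the action of a product of reflections, read off from any saturated chain between the two chambers. The formula does not involve $\rho$. For special $K=K'$ it reduces to the inversion formulas of \cite{Her2}, \cite{Oll} and \cite{AHV} (\S\ref{special}).

\subsubsection{}
As in \cite{Oll} and \cite{AHV}, we pass through the pro-$p$ Iwahori--Hecke algebra $\Ht$. We let it act on the $U$-coinvariants of $\ind_{\It}^G1$. This is a pro-$p$ version, at $q=0$, of Lusztig's periodic module \cite{Lus}; the associated universal principal series is used in \cite[Ch.~IV]{AHHV} and \cite{AHV}. Each basis vector of this module sees exactly those coefficients of a Hecke operator that lie in one cone of chambers (Proposition \ref{inversion}). These cones cover the apartment, and $(R_\alpha)$ expresses the agreement of adjacent cones on their overlap. The descent from $\Ht$ to weights uses the self-injectivity of finite Hecke algebras, an idea of Cabanes \cite{Cab} that was applied to spherical Hecke algebras in \cite[\S3]{Oll}.

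Over the complex numbers, the matrix Paley--Wiener theorem of Bernstein describes the Hecke algebra through its action on families of induced representations (see \cite{Hei}). Theorem \ref{A} may be seen as a counterpart in characteristic $p$. We do not consider the higher and derived Satake transforms, for which see \cite{BJPS} and the references there.

\section{Affine root system and associated Hecke algebra}

\subsection{Walls, chambers and reflections}\label{walls}
General references for this subsection are \cite{BT}, \cite[\S3]{Vig} and \cite[\S2]{OV}.

\subsubsection{}
Take a special vertex as origin of $\Aa$. The walls are the zero sets of the affine roots $\alpha+n$, where $n\in\mathbb Z$ and $\alpha$ lies in a reduced root system $\Phi$ whose elements are proportional to the roots of $T$. The choice of $B$ gives $\Phi^+$, and we identify $\Pi$ with its basis. An affine root is \emph{ascending} if its gradient lies in $\Phi^+$. Each wall is the zero set of a unique ascending affine root $a$. The gradient of $a$ is the \emph{direction} of the wall, and the half-space $a>0$ is \emph{above} the wall. For an affine root $a$, let $\Uu_a$ be the fixator of $\{a\geq0\}$ in the corresponding root group. It lies in $U$ if $a$ is ascending, and in $U^-$ otherwise.

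For a facet $F$, let $K_F$ be its parahoric subgroup and $K_F^1$ the pro-$p$ radical. The group $U\cap K_F$ is generated by the $\Uu_a$ with $a$ ascending and nonnegative on $F$, and similarly for $U^-$. If $c^+$ (resp.\ $c^-$) is the chamber at $F$ lying above (resp.\ below) all the walls that contain $F$, then
\begin{equation}\label{sylow}
K^1_{c^+}=(U\cap K_F)K_F^1,\qquad K^1_{c^-}=(U^-\cap K_F)K_F^1 .
\end{equation}

\subsubsection{}
Put $Z^0=Z\cap I$ and $Z^1=Z\cap\It$. The group $\Zb=Z^0/Z^1$ is finite abelian of order prime to $p$. Set
\[
W=\Nn/Z^0,\qquad \Wt=\Nn/Z^1,\qquad \Lambda=Z/Z^0,\qquad \Lt=Z/Z^1 .
\]
The group $\Lambda$ acts on $\Aa$ by translations, and $W/\Lambda$ is the finite Weyl group. We have
\begin{equation}\label{bruhat}
G=\coprod_{w\in\Wt}\It w\It=\coprod_{w\in\Wt}Uw\It .
\end{equation}
An element of $\Wt$ stands for its image in $W$, or for a lift in $\Nn$, when no confusion can arise. For $m\in k[\Wt]$ and $y\in W$, we write $m_y$ for the part of $m$ supported on the lifts of $y$.

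Let $S$ be the set of reflections in the walls of $C$. Then $W=\Waff\rtimes\Omega$, where $(\Waff,S)$ is a Coxeter system and $\Omega$ is the stabilizer of $C$. The length $\ell(w)$ counts the walls separating $C$ from $wC$. The Bruhat order $\leq$ is extended to $W$ by declaring distinct cosets of $\Waff$ incomparable, and $\lessdot$ denotes its covering relation. We use the \emph{lifting property} \cite[Prop.~2.2.7]{BB} in the following form: if $s\in S$ and $ws<w$, then $v\leq w$ if and only if $\min(v,vs)\leq ws$. The same holds on the left.

\subsubsection{}\label{refl}
Let $r\in\Waff$ be the reflection in the wall $a=0$. Let $\Wt_r\subset\Wt$ be the image of $\Nn\cap\langle\Uu_a,\Uu_{-a}\rangle$. It is an extension of $\{1,r\}$ by $\Zb_r=\Wt_r\cap\Zb$. Fix $n_r\in\Wt_r-\Zb_r$ and define in $k[\Wt]$
\[
e_r=|\Zb_r|^{-1}\sum_{t\in\Zb_r}t,\qquad \nu_r=n_re_r=e_rn_r .
\]
The element $\nu_r$ does not depend on $n_r$, and $x\nu_rx^{-1}=\nu_{xrx^{-1}}$ for $x\in\Wt$.

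For $\alpha\in\Pi$, let $r,r'$ be the reflections in two consecutive walls of direction $\alpha$, and put $\Wt'_\alpha=\langle\Wt_r,\Wt_{r'}\rangle$ and $\Zb_\alpha=\Zb_r\Zb_{r'}$. Since $\Zb$ normalizes $\Wt_r$, we have $[\Wt_r,\Zb]\subseteq\Zb_r$, so $\Zb_\alpha$ is normal in $\Wt'_\alpha$. The quotient is generated by two involutions and maps onto the infinite dihedral group $\langle r,r'\rangle$, hence is isomorphic to it. It follows that $\Wt'_\alpha$ contains $\Wt_{r''}$ for every reflection $r''$ of direction $\alpha$. So $\Wt'_\alpha$ and $\Zb_\alpha$ do not depend on the two walls, and they are normalized by $\Lt$. Let $e_\alpha$ be the average of $\Zb_\alpha$. Then
\begin{equation}\label{twowalls}
\nu_r\nu_{r'}=e_\alpha n_rn_{r'} .
\end{equation}
We fix a lift $t_\alpha\in\Wt'_\alpha\cap\Lt$ of the translation by $-\check\alpha$.

\subsection{The pro-$p$ Iwahori--Hecke algebra}
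Let $\XX=\ind_{\It}^G1=k[G/\It]$, with basis $[g]$. The algebra $\Ht$ of its $G$-endomorphisms is written on the right. It has a basis $(\tau_w)_{w\in\Wt}$, where
\[
[g]\cdot\tau_w=\sum_{g'\in\It w\It/\It}[gg'].
\]
We write $h=\sum h(w)\tau_w$ for $h\in\Ht$. We extend $w\mapsto\tau_w$ to a linear bijection $\tau:k[\Wt]\to\Ht$, and use it to view $k[\Zb]$ as a subalgebra of $\Ht$. By \cite[\S4]{Vig} (see also \cite[Ch.~6]{CE} for the quadratic relation in characteristic $p$),
\begin{equation}\label{relations}
\tau_w\tau_{w'}=\tau_{ww'}\ \text{ if }\ \ell(ww')=\ell(w)+\ell(w'),\qquad \tau_{n_s}^2=-e_s\tau_{n_s}\ \text{ for } s\in S.
\end{equation}
By \cite[Prop.~4.13]{Vig} there is a second basis $(\tau^*_w)_{w\in\Wt}$ which satisfies the same braid relations, with $\tau^*_u=\tau_u$ if $\ell(u)=0$ and $\tau^*_{n_s}=\tau_{n_s}+e_s$.

For $v,w\in W$, define $\vartheta_{v,w}\in k[\Wt]$, supported on the lifts of $vw^{-1}$, by
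\begin{equation}\label{deftheta}
\tau^*_{\tilde w}=\sum_{v\in W}\tau(\vartheta_{v,w}\,\tilde w).
\end{equation}
It does not depend on the lift $\tilde w$ of $w$. These coefficients are computed in \cite[\S4]{AHV}. We need them in the following form, and include a proof.

\begin{pro}\label{chain}
We have $\vartheta_{v,w}=0$ unless $v\leq w$. If $v=v_0\lessdot v_1\lessdot\dots\lessdot v_d=w$ and $v_i=r_iv_{i-1}$, then $\vartheta_{v,w}=\nu_{r_1}\cdots\nu_{r_d}$. In particular $\vartheta_{v,w}\neq0$ for $v\leq w$.
\end{pro}

\begin{proof}
Let $s\in S$ with $w'=ws<w$. By \eqref{relations}, the product $\tau_{\tilde v}\tau^*_{n_s}$ is zero if $vs<v$, and equals $\tau((1+\nu_{vsv^{-1}})\tilde vn_s)$ if $vs>v$. Hence
\begin{equation}\label{rec}
\vartheta_{vs,w}=\vartheta_{v,w'},\qquad \vartheta_{v,w}=\nu_{vsv^{-1}}\vartheta_{v,w'}\qquad\text{whenever } v<vs .
\end{equation}
By induction, this gives the first assertion and $\vartheta_{w,w}=1$.

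It remains to show that $\vartheta_{v,w}=\nu_r\vartheta_{v',w}$ when $v\lessdot v'=rv\leq w$. We argue by induction on $\ell(w)$. Choose $s$ and $w'$ as above, and put $\nu=\nu_{vsv^{-1}}$ and $\nu'=\nu_{v'sv'^{-1}}$, so that $\nu\nu_r=\nu_r\nu'$.

Suppose that $v's<v'$. If $v=v's$, the claim is \eqref{rec}. Otherwise the lifting property gives $vs<v$ and $vs\lessdot v's\leq w'$. Then $\vartheta_{v,w}=\vartheta_{vs,w'}=\nu_r\vartheta_{v's,w'}=\nu_r\vartheta_{v',w}$.

Suppose that $v's>v'$, so that $v'\leq w'$. We have $\vartheta_{v,w}=\nu\vartheta_{v,w'}$. Indeed this is \eqref{rec} if $vs>v$. If $vs<v$, it follows from $\vartheta_{v,w}=\vartheta_{vs,w'}$ and the induction hypothesis for $vs\lessdot v\leq w'$. Therefore
\[
\vartheta_{v,w}=\nu\nu_r\vartheta_{v',w'}=\nu_r\nu'\vartheta_{v',w'}=\nu_r\vartheta_{v',w}.
\]
Finally, the coefficients of $\nu_{r_1}\cdots\nu_{r_d}$ sum to $1$, so this product is nonzero.
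\end{proof}

\subsection{The generic order}\label{generic}
For $x,y$ in $W$ or $\Wt$, write $x\preceq y$ if $yC$ is above every wall that separates it from $xC$. Equivalently, a minimal gallery from $xC$ to $yC$ crosses all its walls upwards. If $x\preceq y\preceq z$, then $x\preceq z$ and $\ell(x^{-1}z)=\ell(x^{-1}y)+\ell(y^{-1}z)$. Every finite set has a lower bound for $\preceq$, namely any sufficiently antidominant translation.

For $x,y\in W$, choose $c\in\Wt$ with $c\preceq x$ and $c\preceq y$, and put
\[
\theta_{x,y}=c\,\vartheta_{c^{-1}x,\,c^{-1}y}\,c^{-1}.
\]

\begin{lemma}
The element $\theta_{x,y}$ does not depend on $c$.
\end{lemma}

\begin{proof}
It suffices to compare two choices $c'\preceq c$. So we must show $\vartheta_{uv,uw}=u\vartheta_{v,w}u^{-1}$ when $\ell(uv)=\ell(u)+\ell(v)$ and $\ell(uw)=\ell(u)+\ell(w)$. We may assume that $\ell(u)=0$ or $u=n_s$. In both cases $\tau^*_{u\tilde w}=\tau^*_u\tau^*_{\tilde w}$, and \eqref{relations} gives $(\tau^*_uh)(u\tilde v)=h(\tilde v)$ for all $h\in\Ht$.
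\end{proof}

We write $x\gen y$ if $\theta_{x,y}\neq0$, that is, if $c^{-1}x\leq c^{-1}y$. This partial order on $W$ is the generic order of \cite{Lus}; we only use the definition just given. By Proposition \ref{chain},
\begin{equation}\label{thetachain}
\theta_{x,y}=\nu_{r_1}\cdots\nu_{r_d}
\end{equation}
whenever $x=x_0,\dots,x_d=y$ satisfy $x_i=r_ix_{i-1}$ and $c^{-1}x_{i-1}\lessdot c^{-1}x_i$. In particular,
\begin{equation}\label{mult}
\theta_{x,z}=\theta_{x,y}\,\theta_{y,z}\qquad\text{if } x\gen y\gen z .
\end{equation}
If $x\preceq y$ and $x^{-1}y\in\Waff$, then $x\gen y$, as one sees by taking $c=x$.

\section{Coinvariants of the universal representation}

\subsection{The periodic module}
By \eqref{bruhat}, we identify $\XX_U$ with $k[\Wt]$, and write $\bar\xi$ for the image of $\xi\in\XX$. The group $Z$ acts by left multiplication through $\Lt$. The algebra $\Ht$ acts on the right, and $\Sat(h)$ is the map $m\mapsto m\cdot h$. Products written without a dot are taken in $k[\Wt]$. If $\ell(u)=0$, then $x\cdot\tau_u=xu$.

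\begin{lemma}\label{action}
Let $x\in\Wt$ and $s\in S$.
\begin{enumerate}
\item[i.] If $xs\preceq x$, then $x\cdot\tau_{n_s}=0$ and $x\cdot\tau^*_{n_s}=xe_s$.
\item[ii.] If $x\preceq xs$, then $x\cdot\tau_{n_s}=xn_s-xe_s$ and $x\cdot\tau_{n_s}^*=xn_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be the affine root that is positive on $C$ and vanishes on the wall of $s$. Then $[x]\cdot\tau_{n_s}=\sum_u[xun_s]$, where $u$ runs through $\Uu_a/\Uu_{a+1}$, a set whose cardinality is divisible by $p$.

In case i, $x\Uu_ax^{-1}\subset U$, so all terms have the same image and the sum vanishes.

In case ii, $x\Uu_{-a}x^{-1}\subset U$. An element $u\in\Uu_a-\Uu_{a+1}$ can be written $u'nu''$, with $u',u''\in\Uu_{-a}$ and $n\in\Nn$ a lift of $s$. As $n_s^{-1}u''n_s\in\It$, the image of $[xun_s]$ is $xnn_s$. Thus $x\cdot\tau_{n_s}=xn_s+x\gamma$ with $\gamma\in k[\Zb]$ independent of $x$. Apply both sides of $\tau_{n_s}^2=-e_s\tau_{n_s}$ to $x$ and compare the components at $xs$. Using i, we get $\gamma=-e_s$.
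\end{proof}

Part ii of the next lemma is a form of the divisibility by $q$ in \cite[Lemma 13]{Vig05}.

\begin{lemma}\label{key}
Let $x,w\in\Wt$.
\begin{enumerate}
\item[i.] If $x\preceq xw$, then $x\cdot\tau_w^*=xw$. Otherwise $x\cdot\tau^*_w$ is a linear combination of elements $xv$ with $x\preceq xv$ and $\ell(v)<\ell(w)$.
\item[ii.] If $x\not\preceq xw$, then $x\cdot\tau_w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. Factor $\tau_w^*$ along a reduced expression. By Lemma \ref{action}, each factor $\tau^*_{n_s}$ either moves the chamber up across one wall or leaves it in place. All of them move it exactly when $x\preceq xw$.

ii. We use induction on $\ell(w)$, which is positive. Write $w=n_sw'$ with $\ell(w')=\ell(w)-1$. By Lemma \ref{action} we may assume $x\preceq xs$, and then
\[
x\cdot\tau_w=(xn_s)\cdot\tau_{w'}-(xe_s)\cdot\tau_{w'}.
\]
So it suffices to prove $xn_s\not\preceq xw$ and $x\not\preceq xw'$.

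Let $b$ be the ascending affine root that vanishes on the wall of $r=xsx^{-1}$. It is negative on $xC$, and positive on $xsC$ and $xwC$. By hypothesis, some ascending affine root $a$ is positive on $xC$ and negative on $xwC$. As $a\neq b$, it is positive on $xsC$. This proves $xn_s\not\preceq xw$.

Next, $xw'C=rxwC$, and $a\circ r=a-db$ for an integer $d$. If $d\geq0$, then $a\circ r$ is negative on $xwC$. So $a$ is negative on $xw'C$, while it is positive on $xC$. If $d<0$, then $a\circ r$ is ascending, positive on $xC=rxsC$, and negative on $xw'C$. In both cases $x\not\preceq xw'$.
\end{proof}

\subsection{Inversion in a cone}
For $\xi\in\XX$ and $z\in W$, let $\xi_z\in k[\Wt]$ be the part of $\xi$ supported on $zI/\It$, which is the set of lifts of $z$.

\begin{pro}\label{inversion}
Let $c\in\Wt$ and let $\xi\in\XX$ be fixed by $c\It c^{-1}$. Then $\bar\xi$ is supported on the elements $y\succeq c$, and
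\[
\xi_z=\sum_{y\in W}\theta_{z,y}\,\bar\xi_y\qquad\text{for all } z\in W\text{ with } c\preceq z .
\]
\end{pro}

\begin{proof}
Write $\xi=[c]\cdot h$ with $h\in\Ht$. By Lemma \ref{key}i, $\bar\xi=c\cdot h=\sum_w\gamma_w\,cw$, where $\gamma_w\in k$ and $w$ runs through the elements of $\Wt$ with $c\preceq cw$. By the same lemma, $h'=h-\sum\gamma_w\tau_w^*$ satisfies $c\cdot h'=0$.

By Lemma \ref{key}ii, the $\tau_v$ with $c\not\preceq cv$ annihilate $c$. For the other $v$, the element $c\cdot\tau_v$ is the sum of $cv$ and of a combination of elements $cv'$ with $\ell(v')<\ell(v)$. These elements $c\cdot\tau_v$ are therefore linearly independent, and $h'(v)=0$ whenever $c\preceq cv$. With \eqref{deftheta}, this gives
\[
\xi_z=c\sum_w\gamma_w\,\vartheta_{c^{-1}z,w}\,w=\sum_w\theta_{z,cw}\,\gamma_w\,cw.\qedhere
\]
\end{proof}

\begin{cor}\label{injective}
The map $\Sat:\Ht\to\End_Z(k[\Wt])$ is injective.
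\end{cor}

\begin{proof}
Let $v\in\Wt$. Choose $c$ whose linear part sends a vector from $C$ to $vC$ to a dominant vector. Then $c\preceq cv$, so $c\cdot h$ determines $h(v)$.
\end{proof}

\subsection{The conditions attached to a simple root}\label{conditions}
Let $\alpha\in\Pi$. The walls of direction $\alpha$ cut $\Aa$ into \emph{$\alpha$-strips}. The image $\Wt_\alpha$ of $\Nn\cap M_\alpha$ in $\Wt$ permutes these strips transitively and contains $\Lt$ with index two. For a strip $\Sigma$ and $m\in k[\Wt]$, let $m_\Sigma$ be the part of $m$ supported on the $y$ with $yC\subset\Sigma$.

Let $\phi\in\End_Z(k[\Wt])$ and $x\in\Wt$. Let $\Sigma_0$ be the strip containing $xC$, and $\Sigma_1,\Sigma_2,\dots$ the successive strips above it. Let $r_i$ be the reflection that exchanges $\Sigma_{i-1}$ and $\Sigma_i$. We fold $\phi(x)$ back onto $\Sigma_0$ by setting
\[
\phi^\alpha(x)=\sum_{i\geq0}\nu_{r_1}\cdots\nu_{r_i}\,\phi(x)_{\Sigma_i}.
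\]
We say that $\phi$ \emph{satisfies $(R_\alpha)$} if, for all $x\in\Wt$,
\begin{enumerate}
\item[a)] $\phi(x)_\Sigma=0$ for every strip $\Sigma$ below $\Sigma_0$;
\item[b)] $\phi^\alpha(gx)=g\,\phi^\alpha(x)$ for all $g\in\Wt_\alpha$.
\end{enumerate}
Condition b) is automatic for $g\in\Lt$. So it is enough to check $(R_\alpha)$ for one $g\notin\Lt$ and for $x$ in a set of representatives of the finite Weyl group.

\begin{lemma}\label{necessary}
If $\phi$ is induced by an $M_\alpha$-endomorphism of $\XX_{N_\alpha}$, then it satisfies $(R_\alpha)$.
\end{lemma}

\begin{proof}
Suppose first that $G=M_\alpha$. Then the strips are the chambers and $\phi=\Sat(h)$ for some $h\in\Ht$. Apply Proposition \ref{inversion} to $c=x$ and $\xi=[x]\cdot h$. Its first assertion is a). If $yC=\Sigma_i$, there is exactly one $z\gen y$ with $zC=\Sigma_0$, namely $z=r_1\cdots r_iy$, and $\theta_{z,y}=\nu_{r_1}\cdots\nu_{r_i}$ by \eqref{thetachain}. Summing the inversion formula over all $z$ with $zC=\Sigma_0$ gives
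\[
\phi^\alpha(x)=x\sum_{\ell(u)=0}h(u)\,u ,
\]
and b) follows.

In general, write $M=M_\alpha$ and $N=N_\alpha$. The chambers for $M$ are the $\alpha$-strips, and the elements $\nu_r$ attached to walls of direction $\alpha$ are the same for $M$ and for $G$. The group $\It_M=M\cap\It$ is the pro-$p$ Iwahori subgroup of $M$ attached to the strip $\Sigma$ containing $C$ (see \cite[Lemma 4.1.1]{HR}).

Choose representatives $d$ of $\Wt_\alpha\backslash\Wt$ with $dC\subset\Sigma$. The Iwahori decomposition gives $P_\alpha\cap d\It d^{-1}=\It_M(N\cap d\It d^{-1})$, and \eqref{bruhat} gives $G=\coprod_dP_\alpha d\It$. Hence $\XX_N$ is a direct sum, indexed by $d$, of copies of $k[M/\It_M]$. On $U\cap M$-coinvariants this is the decomposition $k[\Wt]=\bigoplus_dk[\Wt_\alpha]d$. For $y\in\Wt_\alpha$, the chamber $ydC$ lies in $y\Sigma$. So $(R_\alpha)$ for $\phi$ is the conjunction of the conditions $(R_\alpha)$, relative to $M$, for its blocks. These hold by the first case.
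\end{proof}

\subsection{The image of $\Ht$}

\begin{theorem}\label{PW}
An element $\phi\in\End_Z(k[\Wt])$ lies in $\Sat(\Ht)$ if and only if it satisfies $(R_\alpha)$ for all $\alpha\in\Pi$.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{necessary}. Conversely, let $\phi\neq0$ satisfy them, and write $\phi(x)=\sum_{w\in\Wt}\phi(x,w)\,xw$. The scalar $\phi(x,w)$ depends on $x$ only through its linear part $\bar x$. So only finitely many $w$ occur. Let $d$ be the largest of their lengths, and fix $w$ of length $d$.

\begin{fact}\label{f1}
If $xC$ and $xwC$ lie in the same $\alpha$-strip, then $\phi(gx,w)=\phi(x,w)$ for all $g\in\Wt_\alpha$.
\end{fact}

\begin{fact}\label{f2}
There is $\gamma_w\in k$ such that $\phi(x,w)=\gamma_w$ if $x\preceq xw$, and $\phi(x,w)=0$ otherwise.
\end{fact}

Granting Fact \ref{f2}, put $h=\sum_{\ell(w)=d}\gamma_w\tau_w^*$, a finite sum. By Lemma \ref{key}i, only elements of length less than $d$ occur in $\phi-\Sat(h)$. This difference still satisfies all the $(R_\alpha)$, and we conclude by induction on $d$.

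\medskip
\noindent\emph{Proof of Fact \ref{f1}.} The $i$-th term of $\phi^\alpha(x)$ contributes to the coefficient of $xw$ only through the component of $\phi(x)$ at $r_i\cdots r_1xw$. Each of the reflections $r_1,\dots,r_i$ in turn carries a chamber on the side of $xC$ to the other side of its wall, and so increases the gallery distance to $xC$. For $i\geq1$ this distance exceeds $d$, so the component vanishes. Thus the coefficient of $xw$ in $\phi^\alpha(x)$ is $\phi(x,w)$. The same applies to $gx$, and b) gives the claim.

\medskip
\noindent\emph{Proof of Fact \ref{f2}.} Choose a regular vector $\eta$ leading from a point of $C$ to a point of $wC$. The elements $x$ for which $\bar x\eta$ is dominant form a single coset of $\Lt$, and they satisfy $x\preceq xw$. Let $\gamma_w$ be the value of $\phi(x,w)$ on this coset.

For any other $x$, we use induction on the number of positive roots that are negative on $\bar x\eta$. Choose $\alpha\in\Pi$ with $\alpha(\bar x\eta)<0$. The $\alpha$-strip of $xwC$ is then below or equal to that of $xC$. If it is below, then $x\not\preceq xw$, and $\phi(x,w)=0$ by a).

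If the strips are equal, take $g\in\Wt_\alpha$ with linear part $s_\alpha$. No wall of direction $\alpha$ separates $xC$ from $xwC$, and $s_\alpha$ permutes $\Phi^+-\{\alpha\}$. Hence $x\preceq xw$ if and only if $gx\preceq gxw$. By Fact \ref{f1}, $\phi(x,w)=\phi(gx,w)$, and the induction hypothesis applies to $gx$.
\end{proof}

\section{Satake isomorphism for a pair of weights}

\subsection{Finite Hecke algebras and the category of Cabanes}\label{cabanes}
Let $K$ be a compact subgroup containing $I$. By the theory of generalized Tits systems \cite{Iw}, $K=IW_KI$ for a finite subgroup $W_K=W_K^\circ\rtimes\Omega_K$ of $W$. Here $W_K^\circ$ is generated by $S_K=S\cap W_K$, and $\Omega_K\subseteq\Omega$. The parahoric subgroup $K^\circ=IW_K^\circ I$ is the intersection of $K$ with $I\Waff I$, a normal subgroup of $G$ that contains $U$. Let $K^1$ be the pro-$p$ radical of $K^\circ$. It is normal in $K$, so it acts trivially on $\XX_K=k[K/\It]$.

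The algebra $\Hf_K$ of $K$-endomorphisms of $\XX_K$ is the span in $\Ht$ of the $\tau_w$ with $w$ lifting an element of $W_K$. By the braid relations, $\Ht$ is free over $\Hf_K$ on either side, with a basis indexed by coset representatives of minimal length.

The algebra $\Hf_K$ is Frobenius, hence self-injective. This is classical for parahoric $K$ (see \cite[Ch.~6]{CE}), and the proof is the same in general. Let $w_K$ lift the longest element of $W_K^\circ$. If $h\in\Hf_K$ is nonzero and $w$ has maximal length in its support, then $(h\tau_{w^{-1}w_K})(w_K)=h(w)\neq0$. So the bilinear form $(h,h')\mapsto(hh')(w_K)$ is nondegenerate.

\begin{lemma}\label{matrix}
Let $A$ be an $l\times n$ matrix over $\Hf_K$, and let $y\in\Ht^l$ be a column. Suppose that $by=0$ for every row $b\in\Hf_K^l$ with $bA=0$. Then $y\in A\Ht^n$, and $y\in A\Hf_K^n$ if $y\in\Hf_K^l$. The same holds with left and right exchanged.
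\end{lemma}

\begin{proof}
By freeness we may assume $y\in\Hf_K^l$. Then $bA\mapsto by$ is a well defined linear map $\Hf_K^lA\to\Hf_K$. By self-injectivity it extends to $\Hf_K^n$, so it is given by a column $y'$. Then $y=Ay'$.
\end{proof}

Following \cite{Cab} and \cite[\S3.2]{Oll}, let $\BB(K)$ be the category of representations $(\rho,V)$ of $K$ of the form $V=\XX_K^l\cdot A\subseteq\XX_K^n$, for some matrix $A$ as above. It contains $\XX_K$. It also contains every weight, with $l=n=1$: since $V^{\It}$ and $V_{\It}$ are nonzero, a weight is both a quotient and a subrepresentation of $\XX_K$. For $\rho\in\BB(K)$, compact induction gives maps
\[
\XX^l\xrightarrow{\ \pr\ }\pi_\rho\xrightarrow{\ j\ }\XX^n,
\]
with $\pr$ surjective and $j$ injective, whose composite is right multiplication by $A$.

\begin{lemma}\label{jU}
The map $j_U:(\pi_\rho)_U\to\XX_U^n$ is injective.
\end{lemma}

\begin{proof}
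We have $(\pi_\rho)_U=\bigoplus_gV_{K\cap g^{-1}Ug}$, where $g\in\Nn$ runs through representatives of $U\backslash G/K$, and likewise for $\XX^n$. By \eqref{sylow}, each group $(K\cap g^{-1}Ug)K^1$ is conjugate to $\It$ in $K$. So we must show that $V_{\It}\to(\XX_K^n)_{\It}$ is injective. By Frobenius reciprocity, this means that every $K$-map $V\to\XX_K$ extends to $\XX_K^n$. The composite of such a map with $\XX_K^l\to V$ is a column $y$ as in Lemma \ref{matrix}. Writing $y=Ay'$ gives the extension $y'$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{proofA}
Let $\rho\in\BB(K)$ and $\rho'\in\BB(K')$, and use primes for the data attached to $\rho'$. To a $Z$-map $\phi:(\pi_\rho)_U\to(\pi_{\rho'})_U$ we attach
\[
\tilde\phi=j'_U\circ\phi\circ\pr_U,
\]
an $l\times n'$ matrix with entries in $\End_Z(k[\Wt])$. By Lemma \ref{jU}, $\tilde\phi$ determines $\phi$. We say that $\phi$ satisfies $(R_\alpha)$ if all the entries of $\tilde\phi$ do. For weights there is a single entry, and for weights of parahoric subgroups $j'_U$ is computed in Lemma \ref{alternating}.

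\begin{theorem}\label{main}
Theorem \ref{A} holds for all $\rho\in\BB(K)$ and $\rho'\in\BB(K')$.
\end{theorem}

\begin{proof}
An element $f\in\HH(G,\rho,\rho')$ is determined by $j'\circ f\circ\pr$. This is a matrix over $\Ht$ whose Satake transform is $\widetilde{\Sat(f)}$. So $\Sat$ is injective by Corollary \ref{injective}.

Clearly i implies ii. If $\phi$ is induced by an $M_\alpha$-map on $N_\alpha$-coinvariants, then so is each entry of $\tilde\phi$. By Lemma \ref{necessary}, ii implies iii, for each $\alpha$ separately.

Assume iii. By Theorem \ref{PW}, $\tilde\phi=\Sat(\mathbf h)$ for an $l\times n'$ matrix $\mathbf h$ over $\Ht$. Let $b$ be a row over $\Hf_K$ with $bA=0$. The map $\XX\to\XX^l$ defined by $b$ has zero composite with $\pr$. Hence $\Sat(b\mathbf h)=0$, and $b\mathbf h=0$ by Corollary \ref{injective}. In the same way, a column $b'$ over $\Hf_{K'}$ with $A'b'=0$ defines a map that vanishes on the image of $j'$, and so $\mathbf hb'=0$.

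Lemma \ref{matrix} now gives matrices $\mathbf h_1,\mathbf h_2$ over $\Ht$ with $\mathbf h=A\mathbf h_1=\mathbf h_2A'$. The first equality shows that $\mathbf h$ kills the kernel of $\pr$. The second shows that its image lies in that of $j'$. Thus $\mathbf h=j'\circ f\circ\pr$ for some $f\in\HH(G,\rho,\rho')$. Then $\widetilde{\Sat(f)}=\tilde\phi$, so $\Sat(f)=\phi$.
\end{proof}

\begin{exa}
Let $G=\mathrm{SL}_2(\mathfrak F)$, $K=I$ and $\rho=1$. Then $(\pi_\rho)_U$ has as a basis the chambers $c_i$, $i\in\mathbb Z$, numbered upwards. It is free over $k[t^{\pm1}]$ on $c_0,c_1$, where $tc_i=c_{i+2}$. The Iwahori--Hecke algebra is identified with the algebra of endomorphisms $c_0\mapsto ac_0+bc_1$, $c_1\mapsto a'c_0+b'c_1$ such that
\[
a,b,b'\in k[t],\qquad a'\in tk[t],\qquad a(1)+b(1)=a'(1)+b'(1).
\]
\end{exa}

\begin{rem}\label{sharp}
Theorem \ref{A} does not extend to all compact open subgroups. Let $K\neq I$ be parahoric, and consider $\ind_{K^1}^G1=\ind_K^Gk[K/K^1]$. Right multiplication by the sum of the elements of $K/K^1$ is a nonzero $G$-endomorphism. Its Satake transform is zero, because this sum vanishes in the coinvariants of $k[K/K^1]$ under any nontrivial $p$-subgroup.
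\end{rem}

\subsection{Consequences}\label{consequences}

\subsubsection{}
The image of $T$ in $\Lt$ is central and of finite index. Choose a central element $\zeta_0\in\Lt$ acting by a strictly dominant translation. For each $\alpha\in\Pi$, choose a positive power $b_\alpha$ of $t_\alpha$ that is central in $\Lt$. Put
\[
\zeta_d=\zeta_0^{\,d}\prod_{\alpha\in\Pi}(1-b_\alpha)\in k[\Lt].
\]
The $b_\alpha$ have infinite order, so $\zeta_d$ acts injectively on $k[\Wt]$. By Lemma \ref{jU} it acts injectively on every $(\pi_\rho)_U$.

\begin{pro}\label{order}
For every $Z$-map $\phi:(\pi_\rho)_U\to(\pi_{\rho'})_U$, the map $\zeta_d\phi$ lies in the image of $\Sat$ when $d$ is large.
\end{pro}

\begin{proof}
By Theorem \ref{main} we may assume $\phi\in\End_Z(k[\Wt])$, and we check $(R_\alpha)$. Write $\zeta_d\phi(x)=(1-b_\alpha)m$, where $m$ is the product of $\phi(x)$ by the other factors of $\zeta_d$. For large $d$ and all $x$, both $m$ and $b_\alpha m$ are supported in the strips $\Sigma_i$ with $i\geq2$. This gives a).

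For $i\geq2$, \eqref{twowalls} shows that $\nu_{r_1}\cdots\nu_{r_i}=e_\alpha g_i$, where $g_i\in\Wt'_\alpha$ carries $\Sigma_i$ to $\Sigma_0$. Such an element is unique modulo $\Zb_\alpha$. Hence $e_\alpha g_{i'}b_\alpha=e_\alpha g_i$ if $b_\alpha\Sigma_i=\Sigma_{i'}$. So $m$ and $b_\alpha m$ have the same folding, and $(\zeta_d\phi)^\alpha=0$.
\end{proof}

\subsubsection{}\label{facets}
From now on $K$ and $K'$ are parahoric, and $\rho$, $\rho'$ are weights. We use the following properties of an irreducible representation $V$ of a finite reductive group in characteristic $p$ (\cite{CL}, \cite[Ch.~6]{CE}, \cite{HV}). If $\bar U$ and $\bar U^-$ are the unipotent radicals of opposite Borel subgroups, then $V^{\bar U^-}\to V_{\bar U}$ is an isomorphism of lines, and $V^{\bar U^-}$ generates $V$ under $\bar U$. The coinvariants of $V$ under the unipotent radical of a parabolic subgroup are irreducible for its Levi quotient.

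We have $\pi_\rho=\bigoplus_{F\in G/K}V_F$, where $V_{gK}=g\otimes V$. The set $\FF=W/W_K\subset G/K$ represents the $U$-orbits. Each $F\in\FF$ defines a facet of $\Aa$, also written $F$, and its stabilizer in $G$ is $K_F$. Thus
\[
(\pi_\rho)_U=\bigoplus_{F\in\FF}L_F,\qquad L_F=(V_F)_{U\cap K_F},
\]
and each $L_F$ is a line. The group $\Lambda$ acts freely on $\FF$ with finitely many orbits, and each orbit contributes $\ind_{Z^0}^ZL_F$. There is a single orbit exactly when $K$ is special. The classical expression $\sum_{u\in(U\cap K)\backslash U}f(uz)$ for the Satake transform is the diagonal block of $\Sat(f)$ indexed by the orbit of the trivial coset.

\begin{cor}\phantomsection
\begin{enumerate}
\item[i.] This diagonal block is injective on $\HH(G,\rho)$ if and only if $K$ is special.
\item[ii.] An element $f\in\HH(G,\rho)$ is central if and only if $\Sat(f)$ is central in $\End_Z((\pi_\rho)_U)$.
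\item[iii.] The algebra $\HH(G,\rho)$ is commutative if and only if $\End_Z((\pi_\rho)_U)$ is. For quasi-split $G$, this holds if and only if the characters of $Z^0$ on the lines $L_F$, $F\in\Lambda\backslash\FF$, are pairwise distinct.
\end{enumerate}
\end{cor}

\begin{proof}
If $K$ is special, the block is all of $\Sat(f)$. Otherwise, let $\phi$ be the projection onto the sum of the $L_F$ with $F$ outside the orbit of the trivial coset. For large $d$, the map $\zeta_d\phi$ is a nonzero element of the image whose block is zero. This proves i.

Assertion ii and the first part of iii follow from Proposition \ref{order}, since $\zeta_d$ is central and acts injectively. If $G$ is quasi-split, then $Z$ is commutative. In that case $\End_Z((\pi_\rho)_U)$ is a product of matrix algebras over commutative rings, whose sizes are the multiplicities of the characters in question.
\end{proof}

\begin{cor}
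Let $P=MN$ be a standard parabolic subgroup, with simple roots $\Pi_M\subseteq\Pi$. The map $\HH(G,\rho,\rho')\to\Hom_M((\pi_\rho)_N,(\pi_{\rho'})_N)$ is injective. An element $\psi$ lies in its image if and only if $\psi_{U\cap M}$ satisfies $(R_\alpha)$ for all $\alpha\in\Pi-\Pi_M$.
\end{cor}

\begin{proof}
The map is injective because $\Sat$ factors through it, and the conditions are necessary by Theorem \ref{A}. For $\alpha\in\Pi_M$, the map $\psi$ passes to $N_\alpha$-coinvariants, so $(R_\alpha)$ is automatic. If the other conditions hold, then $\psi_{U\cap M}=\Sat(f)$ for some $f$. Now $(\pi_\rho)_N$ is a finite direct sum of representations $\ind_{M\cap K_F}^M(V_F)_{N\cap K_F}$, each induced from a weight of a parahoric subgroup of $M$, and likewise for $\rho'$. The injectivity in Theorem \ref{A}, applied to $M$, gives $\psi=f_N$.
\end{proof}

\section{Explicit computation of the inverse}

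\subsection{A weight inside the periodic module}
We keep the notation of \S\ref{facets}. A coset $F\in\FF$ contains a unique element $F^+$ (resp.\ $F^-$) whose chamber is above (resp.\ below) all the walls containing the facet $F$. For $y\in W$, let $L(y)$ be the line of coinvariants of $V_{yW_K}$ under $y\It y^{-1}$. Then $L_F=L(F^+)$ by \eqref{sylow}, and
\[
\bigoplus_{y\in W}L(y)=k[\Wt]\otimes_{k[\Zb]}V_{\It}.
\]
So $\theta_{x,y}$ defines a map $L(y)\to L(x)$. In the notation of \eqref{thetachain}, this map is the isomorphism given by $n_{r_1}\cdots n_{r_d}$ if each $\Zb_{r_i}$ acts trivially on $L(x_i)$, and it is zero otherwise.

Fix a nonzero $\It$-invariant linear form $v^\vee$ on $V$. The embedding $j:\pi_\rho\to\XX$ is
\[
j(g\otimes v)=\sum_{\kappa\in K/\It}v^\vee(\kappa^{-1}v)\,[g\kappa].
\]
We identify $\bigoplus_yL(y)$ with a left ideal of $k[\Wt]$ by $x\otimes v\mapsto\sum_{t\in\Zb}v^\vee(t^{-1}v)\,xt$. With this identification,
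\begin{equation}\label{value}
j(\xi)_y\ \text{ is the image in } L(y) \text{ of the component of }\xi\in\pi_\rho\text{ in }V_{yW_K}.
\end{equation}

Since $\Hom_K(V,\XX_K)$ is a line, $\Hf_K$ acts on $j(\pi_\rho)$ through a character $\chi$. Put
\[
J=J(\rho)=\{s\in S_K:\ \chi(\tau_{n_s})\neq0\}.
\]
For $s\in J$, the quadratic relation gives $\chi(e_s)=1$ and $\chi(\tau_{n_s})=-1$. For example, $J$ is empty for the trivial weight and equals $S_K$ for the Steinberg weight. Let $W_J$ be the group generated by $J$, with longest element $w_J$.

\begin{lemma}\label{alternating}
For $\bar v\in L_F$, we have $j_U(\bar v)=\sum_{w\in W_J}(-1)^{\ell(w)}\theta_{F^+w,F^+}\,\bar v$.
\end{lemma}

\begin{proof}
Put $m=j_U(\bar v)$. By the Bruhat decomposition of $K_F/K_F^1$, it is supported on the lifts of the elements of $F$. Since $U\cap K_F$ fixes each lift of $F^+$ in $G/\It$, \eqref{value} gives $m_{F^+}=\bar v$. Moreover $m\cdot h=\chi(h)m$ for $h\in\Hf_K$. In particular $m_ye_s=m_y$ for $s\in J$ and all $y$.

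Let $y\in F$ and $s\in S_K$ with $ys\preceq y$. By Lemma \ref{action}, the component of $m\cdot\tau_{n_s}$ at $y$ is $m_{ys}n_s$. So $m_{ys}=\chi(\tau_{n_s})m_yn_s^{-1}$. This is zero if $s\notin J$. If $s\in J$, it equals $-m_y\nu_s=-\theta_{ys,y}m_y$. The lemma follows by descending from $F^+$ along reduced expressions and using \eqref{mult}.
\end{proof}

\begin{lemma}\label{cancel}
Let $z\in W$ and $\bar v\in L_F$. Then
\[
\sum_{y\in W}\theta_{z,y}\,j_U(\bar v)_y=
\begin{cases}
\theta_{z,F^+}\,\bar v&\text{if there is no } s\in J \text{ with } z\gen F^+s,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $E=\{w\in W_J:\ z\gen F^+w\}$. By Lemma \ref{alternating} and \eqref{mult}, the sum equals
\[
\Big(\sum_{w\in E}(-1)^{\ell(w)}\Big)\theta_{z,F^+}\,\bar v .
\]
If $E$ is empty, then $\theta_{z,F^+}=0$ and there is nothing to prove.

Otherwise we claim that $E$ is a Bruhat interval $[1,w_*]$. This is a lemma of Deodhar \cite{Deo}, whose proof we recall. Choose $c\preceq z,F^+w_J$, and put $v=c^{-1}z$ and $d=c^{-1}F^+w_J$. For $u\in W_J$ we have $F^+w_J\preceq F^+w_Ju$. Hence $\ell(du)=\ell(d)+\ell(u)$, and $w_Ju\in E$ if and only if $v\leq du$. If $s\in S$ and $sd<d$, the lifting property shows that $v\leq du$ is equivalent to $\min(v,sv)\leq sdu$. By induction on $\ell(d)$, there is $v_*$, independent of $u$, such that $v\leq du$ if and only if $v_*\leq u$. Since $u\mapsto w_Ju$ reverses the order on $W_J$, the claim follows.

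If $w_*=1$, the alternating sum is $1$. If $w_*\neq1$, choose $s\in J$ with $w_*s<w_*$. Then $E$ is stable under $w\mapsto ws$, so the alternating sum is $0$. Finally, $w_*\neq1$ exactly when $E$ meets $J$.
\end{proof}

\subsection{The inversion formula}\label{formula}
Let $f\in\HH(G,\rho,\rho')$. It has matrix coefficients $f(F,F'):V_F\to V'_{F'}$ for $(F,F')\in G/K\times G/K'$. If we view $f$ as a function $G\to\Hom_k(V,V')$, then $f(gK,g'K')$ is its value at $g'^{-1}g$. For $(F,F')\in\FF\times\FF'$, define $f[F,F']$ to be the composite
\[
L_F\xleftarrow{\ \sim\ }V_F^{U^-\cap K_F}\xrightarrow{\ f(F,F')\ }V'_{F'}\longrightarrow L'_{F'}.
\]

\begin{lemma}\label{dominant}
Every $G$-orbit in $G/K\times G/K'$ contains a dominant pair $(F,F')\in\FF\times\FF'$. For such a pair, $F^-\preceq F'^+$, and $f(F,F')$ is recovered from $f[F,F']$ as follows. Let $v$ span $V_F^{U^-\cap K_F}$, with image $\bar v\in L_F$. Let $v'\in V'_{F'}$ be the vector fixed by $U^-\cap K_{F'}$ that lifts $f[F,F'](\bar v)$. Then $f(F,F')(uv)=uv'$ for all $u\in U\cap K_F$, and the vectors $uv$ span $V_F$.
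\end{lemma}

\begin{proof}
By the Bruhat decomposition, the orbit meets $\FF\times\FF'$. Acting by $\Nn$, we may arrange that $o'-o$ is dominant for given points $o\in F$ and $o'\in F'$. For a small strictly dominant vector $\eta$, we have $o-\eta\in F^-C$ and $o'+\eta\in F'^+C$. Hence $F^-\preceq F'^+$.

Every ascending affine root $a$ satisfies $a(o)\leq a(o')$. So $U\cap K_F\subseteq K_{F'}$ and $U^-\cap K_{F'}\subseteq K_F$. The map $f(F,F')$ commutes with $K_F\cap K_{F'}$. By the second inclusion $f(F,F')(v)$ is fixed by $U^-\cap K_{F'}$, so it equals $v'$. The first inclusion then gives the formula.
\end{proof}

For $F',F''\in\FF'$, write $F'\gen_{\rho'}F''$ if
\[
F'^+\gen F''^+\quad\text{and there is no } s\in J(\rho')\text{ with } F'^+\gen F''^+s .
\]
Let $\theta_{F',F''}:L'_{F''}\to L'_{F'}$ be the action of $\theta_{F'^+,F''^+}$. By Lemma \ref{dominant}, the next theorem contains Theorem \ref{B}, and it determines $f$ completely from $\Sat(f)$.

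\begin{theorem}\label{inverse}
Let $(F,F')\in\FF\times\FF'$ with $F^-\preceq F'^+$. For all $f\in\HH(G,\rho,\rho')$,
\[
f[F,F']=\sum_{F'\gen_{\rho'}F''}\theta_{F',F''}\circ\Sat f(F,F'').
\]
\end{theorem}

\begin{proof}
Let $v$ span $V_F^{U^-\cap K_F}$, with image $\bar v\in L_F$, and let $c\in\Wt$ lift $F^-$. By \eqref{sylow}, $v$ is fixed by $c\It c^{-1}$. So is $\xi=j'(f(v))\in\XX$. By \eqref{value}, $\xi_{F'^+}=f[F,F'](\bar v)$. On the other hand,
\[
\bar\xi=\sum_{F''\in\FF'}j'_U\big(\Sat f(F,F'')\,\bar v\big).
\]
Apply Proposition \ref{inversion} with $z=F'^+$, and evaluate the contribution of each $F''$ by Lemma \ref{cancel}.
\end{proof}

\subsection{The case of a special parahoric subgroup}\label{special}
Suppose that $K=K'$ is special. Take its vertex as origin, and let $C$ be the chamber at the origin that lies in the dominant Weyl chamber. Then $S_K=\{s_\alpha:\alpha\in\Pi\}$, and $F\mapsto F^+$ identifies $\FF$ with $\Lambda$, which we write additively. The subgroup $\Lambda\cap\Waff$ is the coroot lattice of $\Phi$. Let $Q^+$ be the monoid generated by the simple coroots. Let $\Pi(\rho')$ be the set of $\alpha\in\Pi$ such that $s_\alpha\notin J(\rho')$ and $\Zb_\alpha$ acts trivially on $V'_{\It}$.

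\begin{cor}\label{corspecial}
If $\lambda-\lambda_0$ is dominant, then
\[
f[\lambda_0,\lambda]=\sum_{(d_\alpha)\in\mathbb N^{\Pi(\rho')}}\Big(\prod_\alpha t_\alpha^{d_\alpha}\Big)\circ\Sat f\Big(\lambda_0,\ \lambda+\sum_\alpha d_\alpha\check\alpha\Big).
\]
\end{cor}

\begin{proof}
Let $\alpha\in\Pi$, and let $r,r'$ be the reflections in the walls $\alpha=\alpha(\lambda)+1$ and $\alpha=\alpha(\lambda)+2$. Then $r\lambda=(\lambda+\check\alpha)s_\alpha$ and $r'r\lambda=\lambda+\check\alpha$. Take $c$ below $\lambda$, $r\lambda$ and $r'r\lambda$ for $\preceq$. Along this sequence $\ell(c^{-1}\,\cdot\,)$ increases by $\sum_{\beta\in\Phi^+}\beta(\check\alpha)=2$ in total, and by $1$ at the last step. So the sequence is a saturated chain, and \eqref{twowalls} gives
\begin{equation}\label{step}
\lambda\gen(\lambda+\check\alpha)s_\alpha\gen\lambda+\check\alpha,\qquad \theta_{\lambda,\lambda+\check\alpha}=e_\alpha t_\alpha .
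\end{equation}

Conversely, let $x\gen y$ and let $o$ be a point in the closure of $C$. We claim that $y(o)-x(o)$ is a nonnegative real combination of simple coroots. Fix a Euclidean norm invariant under the finite Weyl group and a strictly dominant vector $\eta$. For large $t$, the point $-t\eta$ lies in the closure of a chamber $cC$ with $c\preceq x,y$. Each reflection in a chain from $x$ to $y$ moves points away from $-t\eta$, so $|x(o)+t\eta|\leq|y(o)+t\eta|$. Letting $t\to\infty$ gives $\langle y(o)-x(o),\eta\rangle\geq0$, which proves the claim.

Apply the claim with $o$ the origin, and then with $o\in C$. Together with \eqref{step}, it shows that $\lambda\gen\mu$ if and only if $\mu-\lambda\in Q^+$, and that $\lambda\gen\mu s_\alpha$ if and only if $\mu-\lambda-\check\alpha\in Q^+$. Hence $\lambda\gen_{\rho'}\mu$ if and only if $\mu-\lambda=\sum d_\alpha\check\alpha$ with all $d_\alpha\geq0$ and $d_\alpha=0$ for $s_\alpha\in J(\rho')$. In that case $\theta_{\lambda,\mu}=\prod(e_\alpha t_\alpha)^{d_\alpha}$ by \eqref{mult}. Since $\Lt$ normalizes $\Zb_\alpha$, the idempotent $e_\alpha$ acts on all the lines $L'_\mu$ by the same scalar. This scalar is $1$ if $\Zb_\alpha$ acts trivially on $V'_{\It}$, and $0$ otherwise. Now apply Theorem \ref{inverse}.
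\end{proof}

\begin{rem}
The set $\Pi(\rho')$ is the one denoted by $\Delta'(V')$ in \cite{AHV}. Up to normalization, Corollary \ref{corspecial} is the inversion formula of \cite[Thm.~1.1]{AHV}. Suppose moreover that $G$ is split, $K$ is hyperspecial and $\rho=\rho'$. Let $f_\lambda$ be the normalized operator supported on the double coset of the dominant coweight $\lambda$. The corollary then says that the inverse transform of a dominant coweight $\mu$ is the sum of the $f_\lambda$ over the dominant $\lambda$ with $\mu-\lambda\in\sum_{\alpha\in\Pi(\rho)}\mathbb N\check\alpha$. This is the formula of \cite[Prop.~5.1]{Her2} and \cite[Thm.~5.5]{Oll}.
\end{rem}

\begin{thebibliography}{AHHV}

\bibitem[AHHV]{AHHV} N.~Abe, G.~Henniart, F.~Herzig, M.-F.~Vign\'eras, \emph{A classification of irreducible admissible mod $p$ representations of $p$-adic reductive groups}, J. Amer. Math. Soc. 30 (2017).

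\bibitem[AHV]{AHV} N.~Abe, F.~Herzig, M.-F.~Vign\'eras, \emph{Inverse Satake isomorphism and change of weight}, Represent. Theory 26 (2022); arXiv:1805.00244.

\bibitem[BJPS]{BJPS} H.~Bhatia, Y.~Jain, C.~Perdue, B.~Savoie, \emph{Higher mod $p$ Satake transforms: explicit formulas and images for $\mathrm{GL}_2$}, arXiv:2610.13203.

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Math. 231, Springer, 2005.

\bibitem[BT]{BT} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un corps local I, II}, Publ. Math. IH\'ES 41 (1972) and 60 (1984).

\bibitem[Cab]{Cab} M.~Cabanes, \emph{A criterion of complete reducibility and some applications}, Ast\'erisque 181--182 (1990).

\bibitem[CE]{CE} M.~Cabanes, M.~Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge University Press, 2004.

\bibitem[CL]{CL} R.~W.~Carter, G.~Lusztig, \emph{Modular representations of finite groups of Lie type}, Proc. London Math. Soc. 32 (1976).

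\bibitem[CX]{CX} R.~Cass, Y.~Xu, \emph{Geometrization of the Satake transform for mod $p$ Hecke algebras}, arXiv:2211.16226.

\bibitem[Deo]{Deo} V.~Deodhar, \emph{A splitting criterion for the Bruhat orderings on Coxeter groups}, Comm. Algebra 15 (1987).

\bibitem[HR]{HR} T.~Haines, S.~Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory 14 (2010).

\bibitem[Hei]{Hei} V.~Heiermann, \emph{Une formule de Plancherel pour l'alg\`ebre de Hecke d'un groupe r\'eductif $p$-adique}, Comment. Math. Helv. 76 (2001).

\bibitem[HV]{HV} G.~Henniart, M.-F.~Vign\'eras, \emph{A Satake isomorphism for representations modulo $p$ of reductive groups over local fields}, J. Reine Angew. Math. 701 (2015).

\bibitem[Her1]{Her1} F.~Herzig, \emph{A Satake isomorphism in characteristic $p$}, Compos. Math. 147 (2011).

\bibitem[Her2]{Her2} F.~Herzig, \emph{The classification of irreducible admissible mod $p$ representations of a $p$-adic $\mathrm{GL}_n$}, Invent. Math. 186 (2011).

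\bibitem[Iw]{Iw} N.~Iwahori, \emph{Generalized Tits system (Bruhat decomposition) on $p$-adic semisimple groups}, Proc. Sympos. Pure Math. 9 (1966).

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. 37 (1980).

\bibitem[Oll]{Oll} R.~Ollivier, \emph{An inverse Satake isomorphism in characteristic $p$}, Selecta Math. 21 (2015). Numbering follows the arXiv version of July 2012.

\bibitem[OV]{OV} R.~Ollivier, M.-F.~Vign\'eras, \emph{Parabolic induction in characteristic $p$}, Selecta Math. 24 (2018); arXiv:1703.04921.

\bibitem[Vig05]{Vig05} M.-F.~Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular $\overline{\mathbb F}_p$-representations}, Math. Ann. 331 (2005).

\bibitem[Vig16]{Vig} M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. 152 (2016).

\end{thebibliography}

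\end{document}
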